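\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{eucal}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\psurj}{\rightarrowtail}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Spec}{Spec}
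\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}

\title[Symmetric subvarieties: a short proof]{A short proof of the Nagpal--Snowden theorem on symmetric subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagpal and Snowden identified the symmetric closed subsets of infinite affine space with certain systems of finite dimensional varieties, and classified the irreducible ones. We give short, direct proofs of both results, valid over any commutative ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let the infinite symmetric group $\fS$ act on $R=\bC[\xi_1,\xi_2,\ldots]$ by permuting the variables. By a theorem of Cohen \cite{cohen,cohen2}, every $\fS$-stable ideal of $R$ is generated by finitely many orbits. Nagpal and Snowden \cite{svar} described all the radical ones, or equivalently all the closed $\fS$-stable subsets of $\fX=\Spec(R)$, and this description underlies their later work on equivariant primes \cite{sideals}. The purpose of this paper is to give a short proof of their theorem. We use complex coefficients in the introduction. The results of \cite{svar} allow any noetherian coefficient ring, and our proofs allow any commutative ring.

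\subsection{The two theorems}

A point of $\fX$ is {\bf finitary} if it has only finitely many distinct coordinates. Their multiplicities, in non-increasing order, form a tuple $\lambda=(\lambda_1,\ldots,\lambda_r)$ with $\lambda_1=\infty$. Such a tuple is an {\bf $\infty$-partition}, and this one is the {\bf type} of the point.

Put $\cX_\lambda=\bA^r$. Repeating the $k$th coordinate $\lambda_k$ times embeds $\cX_\lambda$ in $\fX$. A closed $\fS$-stable subset $\fZ$ of $\fX$ thus cuts out a closed subset $\cZ_\lambda$ of every $\cX_\lambda$; write $\Phi(\fZ)$ for the resulting system. This system is compatible with merging equal coordinates, with forgetting coordinates, and with letting multiplicities tend to infinity. Systems with these properties are called {\bf C3 subvarieties} of $\cX=\{\cX_\lambda\}$; see \S\ref{s:cX} for the definition. Here is the main theorem of \cite{svar}, where it appears as Theorems~1.2 and~7.5.

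\begin{theorem}[Theorem~\ref{thm:corr}] \label{mainthm1}
Every C3 subvariety of $\cX$ is equal to $\Phi(\fZ)$ for exactly one closed $\fS$-stable subset $\fZ$ of $\fX$, and every such $\Phi(\fZ)$ is a C3 subvariety.
\end{theorem}

A non-empty space with an action of a group $G$ is {\bf $G$-irreducible} if no two proper closed $G$-stable subsets cover it. Let $\cX_{[\lambda]} \subset \cX_\lambda$ be the open set on which the coordinates are distinct, and let $\Aut(\lambda) \subset \fS_r$ be the stabilizer of $\lambda$. We also prove the classification \cite[Theorems~1.1 and~8.2]{svar}.

\begin{theorem}[Theorem~\ref{thm:class} and Proposition~\ref{prop:unbounded}] \label{mainthm2}
The $\fS$-irreducible proper closed subsets of $\fX$ correspond bijectively to pairs $(\lambda,Z)$ consisting of an $\infty$-partition $\lambda$ and an $\Aut(\lambda)$-irreducible closed subset $Z$ of $\cX_{[\lambda]}$. The set attached to $(\lambda,Z)$ is the closure of the $\fS$-orbit of $Z$.
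\end{theorem}

\subsection{The idea of the proof}

The difficulty in Theorem~\ref{mainthm1} is to produce a \emph{closed} subset of $\fX$ from a C3 subvariety $\cZ$. In \cite[\S\S 4--6]{svar} this is done by first classifying C3 subvarieties. That requires a calculus of correspondences between compositions, a boundedness theorem, and a descending chain condition proved with well-quasi-orders, after which the theory is extended to finite compositions. We need none of these steps, nor Cohen's theorem.

Instead, we add one coordinate. The varieties $\cZ_{(\infty,1,\ldots,1)}$ define an obviously closed subset $\fY$ of $\bA^1 \times \fX$. One should read $(t,x) \in \fY$ as saying that $\cZ$ allows the point $x$ together with infinitely many extra copies of $t$. The set we want is the image of $\fY$ in $\fX$. The key observation is that \emph{$t$ can always be replaced by one of the coordinates of $x$}. The image is therefore the union of the closed sets $\{x \mid (x_i,x) \in \fY\}$. But if the image of a map of affine schemes is a union of closed sets, then it is closed.

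Theorem~\ref{mainthm2} is proved separately. One compactness argument lists the points of an orbit closure, and a second shows that every $\fS$-irreducible proper closed set has a dense orbit.

\subsection{An example}

It is important to eliminate $t$ in $\fX$ itself, as eliminating it in finitely many variables need not give a closed set.

\begin{example}
Let $\fZ$ be the smallest closed $\fS$-stable set containing $(s,s+1,s^{-1},s^{-1},\ldots)$ for all $s \ne 0$, and let $\cZ=\Phi(\fZ)$. By Proposition~\ref{prop:points}, each point of $\fZ$ other than the origin has all its coordinates in $\{s,s+1,s^{-1}\}$ for some $s \ne 0$. So no point of $\fZ$ has both $0$ and $1$ as coordinates. The projection of $\cZ_{(\infty,1,1)}$ to the last two coordinates thus contains $(s,s+1)$ for $s \ne 0$ but misses $(0,1)$.
\end{example}

\subsection{Relation to other work}

The statements and terminology come from \cite{svar}, which contains the only earlier proof that we know of. So do the arguments for the easy direction (Lemma~\ref{lem:finite} and Proposition~\ref{prop:easy}) and the use of discriminants in Proposition~\ref{prop:unbounded}. The idea of testing points against $\cZ_{(\infty,1,\ldots,1)}$ is also there: Lemma~\ref{lem:finitary} is a variant of \cite[Proposition~7.3]{svar} in which the extra coordinate is kept. The main new step is Lemma~\ref{lem:replace}, together with its use to prove closedness.

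Kummer and Riener \cite{KR} study symmetric subvarieties of $(\bA^m)^\infty$ through orbit closures of points, but do not recover the two theorems above. Our Lemma~\ref{lem:limit}(b) is in essence a special case of \cite[Theorem~3.5]{KR}, and \S\ref{s:class} adopts their point of view. Further structural results in that setting are due to Draisma, Eggermont, and Farooq \cite{DEF}. We do not revisit the applications in \cite{svar} to defining equations and supports of modules.

\subsection{Notation}

The following notation is in force from now on.

\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[ ${[\infty]}$ ] the set of positive integers
\item[ $\fS$ ] the union of the finite symmetric groups $\fS_n$
\item[ $A$ ] an arbitrary commutative ring
\item[ $\bA^S$ ] the scheme $\Spec(A[\xi_i]_{i \in S})$, with all its points and the Zariski topology
\item[ $\fX$ ] the scheme $\bA^{[\infty]}$, with coordinate ring $R$
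\item[ $\fX_{\fin}$ ] the subspace of finitary points of $\fX$
\item[ $\alpha_f$ ] the map $\bA^T \to \bA^S$, $x \mapsto x \circ f$, induced by a function $f \colon S \to T$
\end{description}

\section{The space $\fX$} \label{s:fX}

\subsection{Points}

By a field we mean a field $K$ equipped with a homomorphism $A \to K$, so that a $K$-point of $\bA^S$ is an element of $K^S$. For a $K$-point $x$ and a subset $Z$ of $\bA^S$, we write $x \in Z$ if the scheme point underlying $x$ lies in $Z$. This is unaffected by enlarging $K$, and $Z$ is determined by its points over all fields. If $\phi$ is a map of schemes, then $x \in \phi(Z)$ if and only if, after enlarging $K$, we have $x=\phi(z)$ for a $K$-point $z \in Z$.

An {\bf $\fS$-subset} is a subset stable under $\fS$. We say that a tuple {\bf occurs} in a $K$-point $y$ of $\fX$ if it equals $(y_{i_1},\ldots,y_{i_n})$ for some distinct indices $i_1,\ldots,i_n$.

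\begin{lemma} \label{lem:finite}
Let $\fZ$ be a closed $\fS$-subset of $\fX$ and let $x$ be a $K$-point of $\fX$. Suppose that, for each $n$, the tuple $(x_1,\ldots,x_n)$ occurs in a point of $\fZ$ over some extension of $K$. Then $x \in \fZ$. In particular, $\fZ$ is stable under all permutations of $[\infty]$.
\end{lemma}

\begin{proof}
Let $F \in A[\xi_1,\ldots,\xi_n]$ vanish on $\fZ$. By hypothesis and $\fS$-stability, some $y \in \fZ$ begins with $x_1,\ldots,x_n$. Thus $F(x)=F(y)=0$.
\end{proof}

\subsection{Limit values}

Let $x$ be a $K$-point of $\fX$. We call $c \in K$ a {\bf limit value} of $x$ if every polynomial in $K[T]$ that vanishes at $x_i$ for all large $i$ also vanishes at $c$. Thus the limit values of a finitary point are the values it takes infinitely often, while every element of $K$ is a limit value of a non-finitary point.

\begin{lemma} \label{lem:limit}
Let $x$ be a $K$-point of $\fX$.
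\begin{enumerate}
\item Some coordinate of $x$ is a limit value of $x$.
\item If $x$ lies in a closed $\fS$-subset $\fZ$ and $c$ is a limit value of $x$, then $(x_1,\ldots,x_n,c,c,\ldots)$ lies in $\fZ$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Zariski closures in $K$ of the sets $\{x_i \mid i \ge n\}$ form a descending chain. It is constant from some $n$ on, and then $x_n$ is a limit value.

(b) Let $F \in A[\xi_1,\ldots,\xi_{k+1}]$ vanish on $\fZ$. The polynomial $F(T,x_1,\ldots,x_k)$ vanishes at $x_i$ for all $i>k$, and hence at $c$. This shows that $(c,x_1,x_2,\ldots) \in \fZ$. Since $c$ is a limit value of this point too, we may put any finite number of copies of $c$ in front of $x$ without leaving $\fZ$. Now apply Lemma~\ref{lem:finite}.
\end{proof}

\begin{corollary} \label{cor:dense}
Let $\fZ$ and $\fZ'$ be closed $\fS$-subsets of $\fX$. If $\fZ \cap \fX_{\fin} \subset \fZ'$ then $\fZ \subset \fZ'$.
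\end{corollary}

\begin{proof}
Let $x \in \fZ$ and choose a limit value $c$. The finitary points $(x_1,\ldots,x_n,c,c,\ldots)$ lie in $\fZ$, hence in $\fZ'$. So $x \in \fZ'$ by Lemma~\ref{lem:finite}.
\end{proof}

\subsection{Closed images}

The next lemma is standard \cite[Tag~00HY]{stacks}. We recall its proof.

\begin{lemma} \label{lem:image}
If the image of a map $\Spec(C) \to \Spec(B)$ is a union of closed sets, then it is closed.
\end{lemma}

\begin{proof}
Let $\fp$ be in the closure of the image. For $s \in B \setminus \fp$ the open set $D(s)$ meets the image, so $s$ is non-zero in $C$. Thus the ring $(B \setminus \fp)^{-1}C$ is non-zero, and any of its primes contracts to a prime $\fq \subset \fp$ in the image. By hypothesis, the image contains the closure of $\fq$, and so it contains $\fp$.
\end{proof}

\section{The space $\cX$} \label{s:cX}

This section recalls the definitions of \cite[\S 3 and \S 7.1]{svar}.

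\subsection{Compositions}

An {\bf $\infty$-composition} $\lambda$ consists of a finite set $\langle \lambda \rangle$ and weights $\lambda_k \in \{1,2,\ldots\} \cup \{\infty\}$ for $k \in \langle \lambda \rangle$, at least one of them infinite. Every $\infty$-partition is an example; we write $(\infty,1^n)$ for the one with a single infinite weight and $n$ weights equal to~$1$. We also write $1^\infty$ for the set $[\infty]$ with all weights equal to~$1$.

A {\bf map} $f \colon \lambda \to \mu$ between such weighted sets is a function with $\sum_{f(k)=l} \lambda_k \le \mu_l$ for every $l$. If equality always holds, then $f$ is a {\bf principal surjection}, written $f \colon \lambda \psurj \mu$.

For an $\infty$-composition $\lambda$, put $\cX_\lambda=\bA^{\langle \lambda \rangle}$, and let $\cX_{[\lambda]}$ be the open subset on which the coordinates are distinct. For an $\infty$-partition $\lambda$, the points of $\fX$ of type $\lambda$ are exactly the points $\alpha_u(a)$ with $u \colon 1^\infty \psurj \lambda$ and $a \in \cX_{[\lambda]}$.

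\subsection{C3 subvarieties}

Let $\cZ$ be a system of subsets $\cZ_\lambda \subset \cX_\lambda$, indexed by the $\infty$-compositions. For $N \ge 1$, a point $a \in \cX_\lambda$ is {\bf $N$-approximable} if $a \in \alpha_f(\cZ_\mu)$ for some $\infty$-composition $\mu$ and some injective function $f \colon \langle \lambda \rangle \to \langle \mu \rangle$ with $\mu_{f(k)} \ge \min(\lambda_k,N)$ for all $k$. The system $\cZ$ is a {\bf C3 subvariety} of $\cX$ if it satisfies the following three conditions.
\begin{enumerate}[label=(C\arabic*)]
\item We have $\alpha_f^{-1}(\cZ_\lambda)=\cZ_\mu$ for each principal surjection $f \colon \lambda \psurj \mu$ of $\infty$-compositions.
\item A point of $\cX_\lambda$ that is $N$-approximable for all $N$ lies in $\cZ_\lambda$.
\item Each $\cZ_\lambda$ is closed in $\cX_\lambda$.
\end{enumerate}

\section{The correspondence between $\fX$ and $\cX$} \label{s:corr}

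\subsection{Statement}

Given a closed $\fS$-subset $\fZ$ of $\fX$ and a system $\cZ$, put
\begin{displaymath}
\Phi(\fZ)_\lambda=\alpha_u^{-1}(\fZ), \qquad
\Psi(\cZ)=\bigcup_{\lambda} \bigcup_{u \colon 1^\infty \psurj \lambda} \alpha_u(\cZ_\lambda).
\end{displaymath}
In the first formula $u \colon 1^\infty \psurj \lambda$ is any principal surjection. Two choices differ by a permutation of $[\infty]$, so they give the same set by Lemma~\ref{lem:finite}. Note that $\Phi(\fZ)$ depends only on $\fZ \cap \fX_{\fin}$. Every closed $\fS$-subset of $\fX_{\fin}$ has this form (take $\fZ$ to be its closure), so $\Phi$ is defined on these sets as well.

\begin{theorem} \label{thm:corr}
For any commutative ring $A$, both maps
\begin{displaymath}
\left\{ \begin{array}{c} \text{closed $\fS$-subsets} \\ \text{of $\fX$} \end{array} \right\}
\xrightarrow{\ \cap\, \fX_{\fin}\ }
\left\{ \begin{array}{c} \text{closed $\fS$-subsets} \\ \text{of $\fX_{\fin}$} \end{array} \right\}
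\xrightarrow{\ \Phi\ }
\left\{ \begin{array}{c} \text{C3 subvarieties} \\ \text{of $\cX$} \end{array} \right\}
\end{displaymath}
are bijections, and the inverse of the second is $\Psi$.
\end{theorem}

We first check that $\Phi$ has the stated target.

\begin{proposition} \label{prop:easy}
If $\fZ$ is a closed $\fS$-subset of $\fX$ then $\cZ=\Phi(\fZ)$ is a C3 subvariety.
\end{proposition}

\begin{proof}
Condition (C1) holds because principal surjections compose, and (C3) because $\alpha_u$ is continuous. For (C2), let $a \in \cX_\lambda$ be $N$-approximable for all $N$, and put $x=\alpha_u(a)$ with $u \colon 1^\infty \psurj \lambda$. Given $N$, enlarge the field and write $a=\alpha_f(b)$ with $b \in \cZ_\mu$, as in the definition. Among $1,\ldots,N$, at most $\min(\lambda_k,N) \le \mu_{f(k)}$ indices are sent by $u$ to $k$. As $f$ is injective, it follows that $(x_1,\ldots,x_N)$ occurs in $\alpha_v(b) \in \fZ$, where $v \colon 1^\infty \psurj \mu$. Lemma~\ref{lem:finite} gives $x \in \fZ$, that is, $a \in \cZ_\lambda$.
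\end{proof}

\subsection{The extra coordinate}

Fix a C3 subvariety $\cZ$. Let $\fY \subset \bA^1 \times \fX$ be the set of points $(t,x)$ such that
\begin{displaymath}
(t,x_{i_1},\ldots,x_{i_n}) \in \cZ_{(\infty,1^n)} \quad \text{for all $n \ge 0$ and all distinct $i_1,\ldots,i_n$.}
\end{displaymath}
This set is $\fS$-stable, and it is closed by (C3). Let $p \colon \bA^1 \times \fX \to \fX$ be the projection. We need two lemmas, the first of which identifies the finitary points of $p(\fY)$.

\begin{lemma} \label{lem:finitary}
Let $a$ be a $K$-point of $\cX_\lambda$, let $u \colon 1^\infty \psurj \lambda$, and put $x=\alpha_u(a)$. Let $j$ be an index with $\lambda_j=\infty$. The following are equivalent:
\begin{enumerate}
\item $a \in \cZ_\lambda$.
\item $(a_j,x) \in \fY$.
\item $x \in p(\fY)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) $\Rightarrow$ (b). Let $I=\{i_1,\ldots,i_n\}$ be a set of $n$ indices. Divide $[\infty]$ into blocks: the singletons $\{i\}$ with $i \in I$, and the non-empty sets $u^{-1}(k) \setminus I$. The sizes of the blocks form an $\infty$-composition $\rho$, and $u$ induces $f \colon \rho \psurj \lambda$. By (C1), we have $\alpha_f(a) \in \cZ_\rho$. Keep only the coordinates of this point that belong to the infinite block $u^{-1}(j) \setminus I$ and to $\{i_1\},\ldots,\{i_n\}$. This shows that $(a_j,x_{i_1},\ldots,x_{i_n}) \in \cX_{(\infty,1^n)}$ is $N$-approximable for all $N$, so it lies in $\cZ_{(\infty,1^n)}$ by (C2).

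(b) $\Rightarrow$ (c) is clear.

(c) $\Rightarrow$ (a). After enlarging $K$, we have $(t,x) \in \fY$ for some $t \in K$. Given $N$, define $\mu$ on $\{\ast\} \sqcup \langle \lambda \rangle$ by $\mu_\ast=\infty$ and $\mu_k=\min(\lambda_k,N)$. Choose distinct indices $i_1,\ldots,i_n$, exactly $\mu_k$ of them in $u^{-1}(k)$ for each $k \in \langle \lambda \rangle$. Then $u$ induces $f \colon (\infty,1^n) \psurj \mu$ with
\begin{displaymath}
\alpha_f(t,a)=(t,x_{i_1},\ldots,x_{i_n}) \in \cZ_{(\infty,1^n)}.
\end{displaymath}
By (C1), we have $(t,a) \in \cZ_\mu$, and so $a$ is $N$-approximable. Now apply (C2).
\end{proof}

\begin{lemma} \label{lem:replace}
If $(t,x)$ is a $K$-point of $\fY$ then $(x_i,x) \in \fY$ for some $i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:limit}(a), some coordinate $c=x_i$ is a limit value of $x$. Put $x^{(n)}=(x_1,\ldots,x_n,c,c,\ldots)$. The scheme $\bA^1 \times \fX$ is just $\fX$ for the coefficient ring $A[\tau]$. Applying Lemma~\ref{lem:limit}(b) over this ring, with $\tau$ mapped to $t \in K$, gives $(t,x^{(n)}) \in \fY$. Now $x^{(n)}$ is finitary and takes the value $c$ infinitely often, so the implication (c) $\Rightarrow$ (b) of Lemma~\ref{lem:finitary} gives $(c,x^{(n)}) \in \fY$. This holds for all $n$, and each condition defining $\fY$ involves finitely many coordinates. Hence $(c,x) \in \fY$.
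\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
We have seen that the first map is surjective, and it is injective by Corollary~\ref{cor:dense}. Since $\fX_{\fin}$ is the union of the images of the maps $\alpha_u$, we have $\Psi(\Phi(\fZ))=\fZ \cap \fX_{\fin}$. It thus remains to show that every C3 subvariety $\cZ$ is in the image of $\Phi$.

Form $\fY$ as above, and let $s_i$ be the section $x \mapsto (x_i,x)$ of $p$. By Lemma~\ref{lem:replace},
\begin{displaymath}
p(\fY)=\bigcup_{i \ge 1} s_i^{-1}(\fY),
\end{displaymath}
which is a union of closed sets. With its reduced structure, $\fY$ is an affine scheme, so $p(\fY)$ is closed by Lemma~\ref{lem:image}. It is $\fS$-stable, and $\Phi(p(\fY))=\cZ$ by Lemma~\ref{lem:finitary}.
\end{proof}

\begin{remark}
The proof is unchanged if each coordinate is a vector in $K^m$, and each of $\xi_i$, $T$, $\tau$ is a list of $m$ variables; the chain in Lemma~\ref{lem:limit}(a) then stabilizes by the Hilbert basis theorem. So Theorem~\ref{thm:corr} holds for $(\bA^m)^\infty$, with $\cX_\lambda=(\bA^m)^{\langle \lambda \rangle}$. As the bijections and their inverses preserve inclusions, it also holds for $X^\infty$ whenever $X$ is affine and of finite type over $A$. The study of $X^\infty$ is proposed in \cite[\S 1.4]{svar}.
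\end{remark}

\section{Irreducible symmetric subvarieties of $\fX$} \label{s:class}

\subsection{Statement}

Let $\fX_{\le d}$ be the set of points with at most $d$ distinct coordinates. It is closed, being cut out by the orbit of $\prod_{1 \le i<j \le d+1}(\xi_i-\xi_j)$. A subset of $\fX$ is {\bf bounded} if it lies in some $\fX_{\le d}$.

For $Z \subset \cX_\lambda$, let $\Theta_\lambda(Z)$ be the closure of the $\fS$-orbit of $\alpha_u(Z)$, where $u \colon 1^\infty \psurj \lambda$. This is the smallest closed $\fS$-subset $\fZ$ with $Z \subset \Phi(\fZ)_\lambda$, and so it does not depend on $u$.

For $\infty$-partitions, write $\mu \preceq \lambda$ if there is a surjection $\pi$ from a subset of $\langle \lambda \rangle$ onto $\langle \mu \rangle$ with $\mu_l \le \sum_{\pi(k)=l} \lambda_k$ for all $l$. This relation is antisymmetric. Indeed, if $\mu \preceq \lambda \preceq \mu$ then the lengths agree, both surjections are bijections, and sorting gives $\mu_k \le \lambda_k \le \mu_k$.

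\begin{theorem} \label{thm:class}
The rule $(\lambda,Z) \mapsto \Theta_\lambda(Z)$ is a bijection between
\begin{enumerate}
\item pairs with $\lambda$ an $\infty$-partition and $Z$ an $\Aut(\lambda)$-irreducible closed subset of $\cX_{[\lambda]}$, and
\item bounded $\fS$-irreducible closed subsets $\fZ$ of $\fX$.
\end{enumerate}
One recovers $\lambda$ as the greatest type, under $\preceq$, of a point of $\fZ$, and $Z$ as $\Phi(\fZ)_\lambda \cap \cX_{[\lambda]}$.
\end{theorem}

We prove this after three propositions.

\subsection{The points of $\Theta_\lambda(Z)$}

Let $Z^e$ be the closure of the union of the sets $\alpha_h(Z)$, taken over the finitely many maps $h \colon \lambda \to \lambda$. The last expression in the following proposition is the definition of $\Theta_\lambda(Z)$ used in \cite{svar}.

\begin{proposition} \label{prop:points}
For any subset $Z$ of $\cX_\lambda$, we have
\begin{displaymath}
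\Theta_\lambda(Z)=\bigcup_{g \colon 1^\infty \to \lambda} \ol{\alpha_g(Z)}=\bigcup_{g \colon 1^\infty \to \lambda} \alpha_g(Z^e).
\end{displaymath}
\end{proposition}

\begin{proof}
Let $M$ be the set of maps $1^\infty \to \lambda$. The failure of an inequality $\# g^{-1}(k) \le \lambda_k$ is visible on finitely many indices. So $M$ is closed in the product of finite discrete spaces $\langle \lambda \rangle^{[\infty]}$, and is therefore compact.

For $g \in M$ and $a \in Z$, each initial segment of $\alpha_g(a)$ occurs in $\alpha_u(a)$. Thus $\Theta_\lambda(Z)$ contains $\ol{\alpha_g(Z)}$ by Lemma~\ref{lem:finite}. Conversely, suppose $x$ lies in none of these closures. For each $g \in M$, choose $F_g \in R$ vanishing on $\alpha_g(Z)$ but not at $x$. As $F_g$ involves finitely many variables, it vanishes on $\alpha_{g'}(Z)$ for all $g'$ near $g$. By compactness, a finite product of the $F_g$ vanishes on $\alpha_{g'}(Z)$ for all $g' \in M$, and hence on $\Theta_\lambda(Z)$. This product does not vanish at $x$, which proves the first equality.

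For the second, continuity gives $\alpha_g(Z^e) \subset \bigcup_h \ol{\alpha_{hg}(Z)}$, and each $hg$ belongs to $M$. In the other direction, given $g$, choose $j \in \im(g)$ with $\lambda_j=\infty$. Let $h \colon \lambda \to \lambda$ fix $\im(g)$ pointwise and send all other indices to $j$, so that $hg=g$. The closed subscheme of $\cX_\lambda$ given by $\xi_k=\xi_j$ for $k \notin \im(g)$ contains $\alpha_h(Z)$, and $\alpha_g$ restricts to a closed immersion on it. Hence $\ol{\alpha_g(Z)}=\alpha_g\big(\ol{\alpha_h(Z)}\big) \subset \alpha_g(Z^e)$.
\end{proof}

\begin{proposition} \label{prop:recover}
Let $\lambda$ be an $\infty$-partition, let $Z$ be an $\Aut(\lambda)$-stable closed subset of $\cX_{[\lambda]}$, and put $\fZ=\Theta_\lambda(Z)$. If $\fZ$ has a point of type $\mu$ then $\mu \preceq \lambda$. Moreover, $\Phi(\fZ)_\lambda \cap \cX_{[\lambda]}=Z$.
\end{proposition}

\begin{proof}
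Suppose $x=\alpha_v(b)$ lies in $\fZ$, where $v \colon 1^\infty \psurj \mu$ and $b \in \cX_{[\mu]}$. By Proposition~\ref{prop:points}, we have $x \in \ol{\alpha_g(Z)}$ for some $g \colon 1^\infty \to \lambda$. If $g(i)=g(i')$ then $\xi_i-\xi_{i'}$ vanishes at $x$, and so $v(i)=v(i')$. Thus $v=\pi g$ for a surjection $\pi \colon \im(g) \to \langle \mu \rangle$. Counting fibers gives $\mu_l \le \sum_{\pi(k)=l} \lambda_k$, so $\mu \preceq \lambda$.

Now suppose $\mu=\lambda$. Then $g$ is onto and $\pi$ is a permutation with $\lambda_{\pi(k)} \le \lambda_k$ for all $k$. Going around the cycles of $\pi$, we find $\pi \in \Aut(\lambda)$. Since $\alpha_g$ is a closed immersion and $x=\alpha_g(\alpha_\pi(b))$, we get $\alpha_\pi(b) \in \ol{Z} \cap \cX_{[\lambda]}=Z$, and therefore $b \in Z$. This proves $\Phi(\fZ)_\lambda \cap \cX_{[\lambda]} \subset Z$, and the other inclusion is clear.
\end{proof}

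\subsection{Dense orbits}

We use one standard fact: in an affine scheme, a family of quasi-compact open sets has a common point as soon as each finite subfamily does. Indeed, these sets are closed in the constructible topology, which is compact (\cite{hochster}; see also \cite[Tag~0901]{stacks}).

\begin{proposition} \label{prop:generic}
Every bounded $\fS$-irreducible closed subset $\fZ$ of $\fX$ has a point whose orbit is dense in $\fZ$.
\end{proposition}

\begin{proof}
Say $\fZ \subset \fX_{\le d}$. Given a $K$-point $x \in \fZ$, list its coordinates in rounds, the $k$th round containing one copy of each value of multiplicity at least $k$. The resulting point $x'$ is a rearrangement of $x$, so it lies in $\fZ$. Any $n$-tuple occurring in $x$ occurs within the first $n$ rounds, and hence within the first $dn$ coordinates of $x'$.

For each $F \in R$ that does not vanish identically on $\fZ$, choose $n \ge 1$ with $F \in A[\xi_1,\ldots,\xi_n]$, and put
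\begin{displaymath}
U_F=\fZ \cap \bigcup_{\sigma \in \fS_{dn}} D(\sigma F).
\end{displaymath}
This is a quasi-compact open subset of the affine scheme $\fZ$. Consider finitely many such polynomials $F_1,\ldots,F_m$. The orbit of each $F_k$ cuts out a proper closed $\fS$-subset of $\fZ$, and by irreducibility some $x \in \fZ$ avoids all $m$ of these subsets. Then $x'$ lies in every $U_{F_k}$. It follows that there is a point $y$ lying in all the sets $U_F$. A polynomial that vanishes on the orbit of $y$ must then vanish on $\fZ$, so this orbit is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $(\lambda,Z)$ be as in (a). The set $\Theta_\lambda(Z)$ is non-empty, and lies in $\fX_{\le r}$, where $r$ is the length of $\lambda$. Suppose it is the union of closed $\fS$-subsets $\fZ_1$ and $\fZ_2$. The sets $\Phi(\fZ_i)_\lambda$ are closed, are $\Aut(\lambda)$-stable by (C1), and cover $Z$. So one of them contains $Z$, and the corresponding $\fZ_i$ equals $\Theta_\lambda(Z)$. Thus $\Theta_\lambda(Z)$ is as in (b). Proposition~\ref{prop:recover} shows that $\lambda$ and $Z$ are recovered as stated, so the rule is injective.

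Now let $\fZ$ be as in (b), and let $y \in \fZ$ have dense orbit. Write $y=\alpha_u(a)$, where $\lambda$ is the type of $y$, $u \colon 1^\infty \psurj \lambda$, and $a \in \cX_{[\lambda]}$. The closure $Z$ in $\cX_{[\lambda]}$ of the $\Aut(\lambda)$-orbit of $a$ is $\Aut(\lambda)$-irreducible and lies in $\Phi(\fZ)_\lambda$. Thus $y \in \Theta_\lambda(Z) \subset \fZ$, and density gives $\Theta_\lambda(Z)=\fZ$.
\end{proof}

\subsection{Unbounded subvarieties}

We finish by describing the sets that Theorem~\ref{thm:class} leaves out.

\begin{proposition} \label{prop:unbounded}
The unbounded $\fS$-irreducible closed subsets of $\fX$ are exactly the sets $V(\fp R)$ with $\fp$ a prime of $A$. If $A$ is a field, then a closed $\fS$-subset of $\fX$ is bounded if and only if it is proper.
\end{proposition}

\begin{proof}
Each $V(\fp R)$ is irreducible, and is unbounded since its generic point has distinct coordinates.

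Let $\fZ$ be a closed $\fS$-subset, let $F \in A[\xi_1,\ldots,\xi_n]$ be a non-zero polynomial vanishing on $\fZ$, and put $d=\deg(F)+\binom{n}{2}$. Suppose that the set $S$ of coordinates of a $K$-point of $\fZ$ has more than $d$ elements. The polynomial $F \cdot \prod_{i<j \le n}(\xi_i-\xi_j)$ has degree at most $d$ and vanishes on $S^n$, so it is zero over $K$. Hence $F$ is zero over $K$. We conclude that
\begin{displaymath}
\fZ \subset \fX_{\le d} \cup V(\gamma) \quad \text{for each coefficient $\gamma$ of $F$.}
\end{displaymath}
If $A$ is a field, this shows that every proper $\fZ$ is bounded. In general, if $\fZ$ is $\fS$-irreducible and unbounded, it shows that $\fZ \subset V(\gamma)$ for all such $F$ and $\gamma$. The ideal of $\fZ$ is then $\fp R$ for an ideal $\fp$ of $A$, and $\fp$ is prime because $\fZ$ is $\fS$-irreducible.
\end{proof}

\end{document}
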